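\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\langle1\rangle}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\trdeg}{\operatorname{trdeg}}
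\newcommand{\RatM}{\dashrightarrow}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Motives do not determine canonical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The canonical $p$-dimension of a projective homogeneous variety can be read
from its upper motive modulo $p$. We show that the canonical dimension itself
cannot be read even from the whole Chow motive with integer coefficients, and
that the discrepancy is maximal up to an additive constant. Namely, there are
twisted forms $X$ and $X'$ of one flag variety, of arbitrarily large dimension
and with isomorphic integral motives, such that $X'$ is rational while the
image of every rational self-map of $X$ has codimension bounded by an absolute
constant. In particular, the motive does not detect rational points. We also
construct two absolutely simple groups, one isotropic and one anisotropic,
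which are motivic equivalent modulo every prime. All the groups involved are
of outer type.
\end{abstract}

\keywords{Algebraic groups, projective homogeneous varieties, Chow motives,
canonical dimension, hermitian forms}
\subjclass[2020]{14C15; 20G15; 11E39}

\maketitle

\section{Introduction}

Let $X$ be a projective homogeneous variety under a semisimple affine algebraic
group over a field $F$. We write $M(X)$ for its Chow motive with integer
coefficients, see \cite{EKM}. The \emph{canonical dimension} $\cd X$ is the
least dimension of the image of a rational map $X\RatM X$, see
\cite{BR,KM06}. It is zero if and only if $X$ has a rational point. At the
other extreme, $X$ is \emph{incompressible} if $\cd X=\dim X$.

The main tool for computing $\cd X$ is the theory of upper motives of
\cite{upper,outer}. If the group becomes of inner type over an extension of
degree a power of a prime $p$, then the motive of $X$ modulo $p$ is a sum of
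shifts of upper motives \cite[Theorem 1.1]{outer}. The dimension of the upper
motive of $X$ is the canonical $p$-dimension $\cd_pX$, which is a lower bound
for $\cd X$, see \cite{ICM}. These motives have since been classified
\cite{DQ,DKQ}. For quadrics \cite{KM03} and for Severi--Brauer varieties of
$p$-primary algebras \cite{ICM}, the bound is an equality, so the motive
determines the canonical dimension.

The number $\cd X$ is known to exceed all the $\cd_pX$ in some cases. For a
Severi--Brauer variety of index $6$ in characteristic $0$ it equals
$3=\cd_2X+\cd_3X$, by \cite{CKM}. Parimala \cite{Par} found a projective
homogeneous variety with a zero-cycle of degree $1$ and no rational point; for
it, all the $\cd_pX$ vanish and $\cd X>0$. These examples involve only the
upper summand of the motive, taken modulo one prime at a time. They leave open
whether the whole integral motive determines $\cd X$, or gives an approximate
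value for it, or at least tells whether it is zero. The answer to all three
questions is negative:

\begin{theorem}\label{main}
For every multiple $N\ge120$ of $15$, there are a field $F$ and projective
homogeneous $F$-varieties $X$ and $X'$, twisted forms of the same flag variety
of dimension $120N-2700$, such that
\begin{enumerate}
\item the integral motives $M(X)$ and $M(X')$ are isomorphic;
\item $X'$ is rational, so that $\cd X'=0$;
\item $\cd X\ge\dim X-9900$; in particular, $X$ has no rational point.
\end{enumerate}
Moreover, the varieties $X$ and $X'$ become isomorphic over an extension of $F$
of degree $2$ and over an extension of degree $15$.
\end{theorem}

The groups in Theorem \ref{main} are products of four special unitary groups.
For absolutely simple groups we obtain the following.

\begin{theorem}\label{simple}
\leavevmode
\begin{enumerate}
\item For every multiple $N\ge15$ of $3$, there is a projective homogeneous
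variety $X$ of dimension $6N-27$, under a group of type ${}^2\!A_{N-1}$ over
some field, which has a zero-cycle of degree $1$ and satisfies
$\cd X\ge\dim X-54$.
\item There are groups $G$ and $G'$ of type ${}^2\!A_{17}$ over some field,
inner forms of each other, such that $G$ is anisotropic, $G'$ is isotropic,
and for every prime $p$ the projective homogeneous varieties of the same type
under $G$ and $G'$ have isomorphic motives with coefficients in $\F_p$.
\end{enumerate}
\end{theorem}

In (1), the upper motive of $X$ is the Tate motive and $\cd_pX=0$ for every
$p$. Part (2) shows that the classification of groups up to motivic equivalence
in \cite{DQ,DKQ} does not recover the Tits index, even when all primes are
used together.

\begin{remark}
We do not know whether the constants $9900$ and $54$ can be replaced by $0$.
Our method does not reach incompressibility. It also needs two different
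primes: the algebras have odd index and the groups become inner over a
quadratic extension. It therefore says nothing about orthogonal and symplectic
involutions, for which invariance of anisotropy under arbitrary odd degree
extensions remains open (see \cite{Nok} for Galois extensions).
\end{remark}

Both theorems are proved in \S\ref{proofs}, after three independent
preparations. In \S\ref{forms} we construct hermitian forms over a division
algebra which have a prescribed shape after splitting, and we control their
isotropy by a valuation. Using a valuation to keep such a form anisotropic is
an idea of Parimala, Sridharan and Suresh \cite{PSS}, on which \cite{Par} is
based. In \S\ref{real} we prove that certain products of unitary grassmannians
are incompressible. This is a variant of Karpenko's theorem on generic unitary
grassmannians \cite{unitary}, with a proof of Borsuk--Ulam type. In
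\S\ref{gluing} we glue two isomorphisms, defined over extensions of coprime
degrees, into an isomorphism of integral motives. The passage to integer
coefficients through a special linear group is in the spirit of \cite{PSZ}.

A field is \emph{real} if $-1$ is not a sum of squares in it. Outside
\S\ref{gluing}, all fields contain $\R$, and we write $k[i]$ for
$k\otimes_\R\C$.

\section{Descent and residues of hermitian forms}\label{forms}

Let $k$ be a real field. Let $D$ be a central simple $k[i]$-algebra with an
involution extending the conjugation of $k[i]/k$. For a field extension $E/k$
we put $D_E=D\otimes_kE$. By a \emph{form over $D$} we mean a non-degenerate
hermitian form on a finitely generated right $D$-module $V$. Its
\emph{dimension}, and that of $V$, is the reduced dimension
$\dim_{k[i]}V/\deg D$. We write $\HH_D$ for the hyperbolic plane over $D$, of
dimension $2\deg D$, and $\HH$ for the hyperbolic plane over $k[i]$. The
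orthogonal sum of $m$ copies of $h$ is $mh$.

Let $h$ be a form of dimension $n\ge2r>0$. The $k$-variety $X_r(h)$ of totally
isotropic submodules of dimension $r$ is projective homogeneous under $\SU(h)$,
and
\begin{equation}\label{dim}
\dim X_r(h)=2rn-3r^2 .
\end{equation}
We use two standard facts, see \cite{KMRT}.

\smallskip
(A) Let $E$ be a field containing $k[i]$. Then $D_E$ is the product of
$D\otimes_{k[i]}E$ and its opposite algebra, and $V_E=V_+\oplus V_-$ with
$V_+=V\otimes_{k[i]}E$. All forms on $V_E$ are isometric. The rule
$U_+\oplus U_-\mapsto(U_+\subset U_-^\perp\cap V_+)$ identifies $X_r(h)_E$ with
the variety of flags of submodules of dimensions $r$ and $n-r$ in $V_+$. In
particular, $X_r(h)_{k[i]}$ depends only on $D$, $n$ and $r$.

\smallskip
(B) Let $L/k$ be an extension with $L$ real and $D_L$ split, and write the
involution of $D_L$ as the adjoint of a form over $L[i]$. Morita equivalence
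$h\mapsto h^\flat$ then identifies forms over $D_L$ with forms over $L[i]$. It
is $L[i]$-linear and compatible with field extensions. It preserves dimensions,
orthogonal sums, multiplication by scalars from $L$, hyperbolicity, and the
varieties $X_r$.

\smallskip
Our first lemma descends any given forms from $L$, at the price of a harmless
extension of the base field.

\begin{lemma}\label{descent}
Let $L=k(\xi)$ be a field extension of odd degree $e$ with $\xi^e\in k$.
Consider finitely many pairs $(D,g)$, where $D$ is an algebra as above and $g$
is a form on a free $D_L$-module. There is a smooth geometrically integral
$k$-variety $Z$, with an $L$-point and a $k[i]$-point, such that for each pair
the form $g_{L(Z)}$ is extended from a form over $D_{k(Z)}$.
\end{lemma}

\begin{proof}
Taking products, we reduce to the case of one pair. Let $g$ be a form on $V_L$,
where $V$ is a free $D$-module. The forms on $V$ are parametrized by an open
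subset $P$ of an affine space over $k$. Let $Z$ be the $k$-variety of pairs
$(f,u)$, where $f\in P$ and $u$ is an isometry $f_L\to g$. It is a torsor over
$P$ under the Weil transfer $R_{L/k}\mathrm U(g)$, which is geometrically a
product of general linear groups. Hence $Z$ is smooth and geometrically
integral. Its generic point gives the required form.

By (A), every $k[i]$-point of $P$ lifts to $Z$. The form $g$ is an $L$-point of
$P$. To lift it to $Z$, we need an isometry between the two pull-backs of $g$
to
$$
L\otimes_kL\simeq L\otimes_\R\R[T]/(T^e-1)\simeq L\times L[i]^{(e-1)/2}.
$$
On the first factor the two pull-backs are equal. On the other factors they are
isometric by (A).
\end{proof}

Next let $E/k$ be a field extension and $t=(t_1,\dots,t_m)$ a set of variables.
We equip $E(t)$ with the valuation $v$ induced from $E((t_1))\cdots((t_m))$.
Its residue field is $E$, and the $v(t_\nu)$ form a basis of its value group
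$\Z^m$. For a finite-dimensional $k$-vector space $W$ and $x\in W\otimes_kE(t)$,
let $v(x)$ be the least value of a coordinate of $x$ in a $k$-basis of $W$. Any
bilinear map $b$ defined over $k$ satisfies $v(b(x,y))\ge v(x)+v(y)$. If a form
$g$ over $D$ is anisotropic over $E$, then
\begin{equation}\label{value}
v\big(g(x,x)\big)=2v(x)
\end{equation}
for every vector $x$ over $E(t)$. To see this, scale $x$ to have $v(x)=0$ and
pass to the residue field.

It is important in the next statement that the field $M$ is arbitrary.

\begin{proposition}\label{residue}
Let $f$ and $g$ be forms over $D$, with $\dim f\ge2r$ and $g_E$ anisotropic.
For $l\le m$, consider the form
$$
h=f\perp t_1g\perp\dots\perp t_lg
$$
over $D_{k(t)}$. Let $M$ be a field with $k(t)\subset M\subset E(t)$, and let
$E_0\subset E$ be its residue field. If $X_r(h)$ has an $M$-point, then
$X_r(f)$ has an $E_0$-point.
\end{proposition}

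\begin{proof}
Let $U$ be a totally isotropic submodule of $h_M$ of dimension $r$. We write
its elements as $x=(x_0,x_1,\dots,x_l)$, following the decomposition of $h$. We
claim that every non-zero $x\in U$ satisfies
\begin{equation}\label{tube}
2v(x_0)<v(t_\nu)+2v(x_\nu)\qquad\text{for }\nu=1,\dots,l.
\end{equation}
This is clear if $x_1=\dots=x_l=0$. Otherwise, the finite values among the
right-hand sides lie in distinct non-zero classes modulo $2\Z^m$. By
\eqref{value}, their minimum is the value of
$\sum_\nu t_\nu g(x_\nu,x_\nu)=-f(x_0,x_0)$. So this minimum is at least
$2v(x_0)$, and equality is excluded by its class modulo $2\Z^m$.

By \eqref{tube}, the projection $x\mapsto x_0$ is injective on $U$. Its image
$U_0$ is a submodule of dimension $r$ in $V_M$, where $V$ is the module of $f$.
Adding the inequalities \eqref{tube} for two non-zero vectors $x,y\in U$, we get
$v(t_\nu g(x_\nu,y_\nu))>v(x_0)+v(y_0)$ for all $\nu\geq1$. Since $h(x,y)=0$,
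\begin{equation}\label{small}
v\big(f(x_0,y_0)\big)>v(x_0)+v(y_0).
\end{equation}

Let $O$ be the valuation ring of $M$. The quotient of $V\otimes_kO$ by
$U_0\cap(V\otimes_kO)$ is finitely generated and torsion-free over $O$, hence
free. Therefore the image of $U_0\cap(V\otimes_kO)$ in $V_{E_0}$ is a
$D_{E_0}$-submodule of dimension $r$. It is totally isotropic by \eqref{small}.
\end{proof}

\section{Incompressibility of real unitary grassmannians}\label{real}

We recall some well-known properties of the canonical dimension of a smooth
projective geometrically integral $F$-variety $X$. It does not increase under
field extensions. If $X$ has a point over a field $E$ with
$F\subset E\subset F(X)$, this point defines a rational self-map of $X$, whence
\begin{equation}\label{lower}
\cd X\le\trdeg_FE .
\end{equation}
Conversely, suppose that $X$ has a point over some extension $M'$ of $F$. Then
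it has a point over an intermediate field $M$ with
\begin{equation}\label{upperb}
\trdeg_FM\le\cd X .
\end{equation}
Indeed, by the Lang--Nishimura lemma the closure of the image of any rational
self-map of $X$ has an $M'$-point.

We also recall that the transcendence degree of an extension of valued fields
is at least that of the residue field extension.

\begin{lemma}\label{point}
Let $Z$ be a smooth geometrically integral $F$-variety with a rational point.
Then $\cd X_{F(Z)}=\cd X$, every central division $F$-algebra remains a
division algebra over $F(Z)$, and $F(Z)$ is real if $F$ is.
\end{lemma}

\begin{proof}
A system of local parameters at the rational point defines a valuation on
$F(Z)$, trivial on $F$ and with residue field $F$. Zero divisors and
non-trivial vanishing sums of squares can be scaled and reduced to $F$. This
proves the last two assertions.

The same parameters extend the valuation to $F(Z)(X)$, with residue field
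$F(X)$. Choose a field $M$ with $F(Z)\subset M\subset F(Z)(X)$,
$X(M)\ne\emptyset$ and $\trdeg_{F(Z)}M\le\cd X_{F(Z)}$. Being projective, $X$
has a point over the residue field $E$ of $M$. By \eqref{lower},
$\cd X\le\trdeg_FE\le\cd X_{F(Z)}$.
\end{proof}

Fix $r\ge1$ and $n_1,\dots,n_s\ge2r$. Let $a=(a_{j\nu})$, where $1\le j\le s$
and $1\le\nu\le r$, be variables. Consider the hermitian forms
\begin{equation}\label{phi}
\phi_j=\langle-a_{j1},\dots,-a_{jr}\rangle\perp(n_j-r)\one
\end{equation}
for the quadratic extension $\C(a)/\R(a)$.

\begin{proposition}\label{incomp}
The $\R(a)$-variety $Y_0=\prod_jX_r(\phi_j)$ is incompressible, and its
function field is real.
\end{proposition}

\begin{proof}
Let $S$ be the $\R$-variety
$\prod_jX_r\big(r\langle-1\rangle\perp(n_j-r)\one\big)$. The group
$\Gamma=\{\pm1\}^{rs}$ acts on $S$ by changing the signs of the $rs$ negative
coordinates. It acts on $B=(\PP^1)^{rs}$ by changing the signs of the affine
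coordinates $b_{j\nu}$. We let it act diagonally on $T=B\times S$.

Put $a_{j\nu}=b_{j\nu}^2$, so that $\R(b)/\R(a)$ is Galois with group $\Gamma$.
Multiplying the negative coordinates by the $b_{j\nu}$ identifies
$(Y_0)_{\R(b)}$ equivariantly with the generic fiber of $T\to B$. Thus the
function field of $Y_0$ lies in $\R(T)$, which is real by Lemma \ref{point}.
Moreover, a rational self-map of $Y_0$ yields a $\Gamma$-equivariant rational
map $\psi\colon T\RatM T$ over $B$. We have to show that $\psi$ is dominant.

A real point of the $j$-th factor of $S$ is the graph of an isometric embedding
$\C^r\to\C^{n_j-r}$, that is, an orthonormal frame $(e_{j1},\dots,e_{jr})$. The
group $\Gamma$ changes the signs of the vectors $e_{j\nu}$, so it acts freely
on $S(\R)$ and on $T(\R)$. A point of $S(\R)/\Gamma$ is the collection of the
real lines $\R e_{j\nu}$. These can be chosen one after another, each in the
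complex orthogonal complement of the preceding lines with the same $j$. Hence
$S(\R)/\Gamma$ is an iterated real projective bundle over a point. So is
$Q=T(\R)/\Gamma$, which is the fiber product over $S(\R)/\Gamma$ of the
projective bundles $\PP(\R\oplus\R e_{j\nu})$.

It follows that $Q$ is a closed connected manifold, and that the ring
$H^*(Q,\F_2)$ is generated by the first Stiefel--Whitney classes of the
tautological line bundles. Each of these bundles comes from a
$\Gamma$-equivariant line bundle on $B(\R)$. It is either the trivial bundle
with a sign character, or the tautological bundle of a factor $\PP^1$.

Let $W$ be a $\Gamma$-equivariant resolution of singularities of the closure of
the graph of $\psi$. It is a smooth projective $\R$-variety with equivariant
morphisms $p,q\colon W\to T$, where $p$ is birational and $q=\psi\circ p$. The
quotient $W(\R)/\Gamma$ is a closed manifold of the same dimension as $Q$, and
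we obtain maps $\bar p,\bar q\colon W(\R)/\Gamma\to Q$. Since $p$ and $q$ induce
the same morphism $W\to B$, the homomorphisms $\bar p^*$ and $\bar q^*$ agree on
the generators of $H^*(Q,\F_2)$. So they agree on the top class, and $\bar p$
and $\bar q$ have the same degree modulo $2$. This degree is $1$, because
$\bar p$ is a diffeomorphism over a non-empty open set. Therefore $\bar q$ is
surjective. The image of $q$ then contains the Zariski dense set $T(\R)$, and
$\psi$ is dominant.
\end{proof}

\section{Gluing of motivic isomorphisms}\label{gluing}

In this section $F$ is any field, $\bar F$ is a separable closure of $F$, and
$X$, $X'$ are projective homogeneous $F$-varieties of the same dimension. Put
$A=\CH(X_{\bar F})$ and $A'=\CH(X'_{\bar F})$. We write $\Hom(A,A')$ for the
group of additive maps which preserve the grading and commute with
$\Gal(\bar F/F)$. The varieties are cellular over $\bar F$, so this is the
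group of Galois invariant degree $0$ correspondences from $X_{\bar F}$ to
$X'_{\bar F}$. We call an element of it \emph{rational} if it comes from a
correspondence over $F$.

If $u\in\Hom(A,A')$ comes from a correspondence over a finite subextension
$L/F$ of $\bar F$, then taking the norm shows that $[L:F]u$ is rational. In
particular, the rational elements form a subgroup of finite index.

Let $\Delta$ be the dihedral group of order $8$, and let $z$ be its non-trivial
central element.

\begin{lemma}\label{unit}
For every $c\ge0$ and every odd $m\geq1$, the group ring $\Z\Delta$ has a unit
$\varepsilon$ with $\varepsilon\equiv1\pmod{2^c}$ and
$\varepsilon\equiv z\pmod m$.
\end{lemma}

\begin{proof}
Let $\rho\colon\Delta\to\GL_2(\Z)$ be the representation by signed permutation
matrices, so that $\rho(z)=-1$. For $C\in\mathrm M_2(\Q)$ put
$$
[C]=\frac14\sum_{\sigma\in\Delta}\tr\big(\rho(\sigma)^{-1}C\big)\,\sigma
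\ \in\ \Q\Delta .
$$
By Fourier inversion, $C\mapsto[C]$ is the isomorphism of $\mathrm M_2(\Q)$
onto the simple factor of $\Q\Delta$ attached to $\rho$. In particular, it is
multiplicative. We have $[1]=(1-z)/2$.

The reduction $\SL_2(\Z)\to\SL_2(\Z/2^{c+2}m)$ is surjective. So there is
$\gamma\in\SL_2(\Z)$ with $\gamma\equiv1\pmod{2^{c+2}}$ and
$\gamma\equiv-1\pmod m$. The elements $\varepsilon=1+[\gamma-1]$ and
$1+[\gamma^{-1}-1]$ lie in $1+2^c\Z\Delta$ and are mutually inverse. Finally,
$\varepsilon-z=[\gamma+1]$, so that $4(\varepsilon-z)\in m\Z\Delta$. As $m$ is
odd, $\varepsilon\equiv z\pmod m$.
\end{proof}

\begin{proposition}\label{glue}
Let $K/F$ and $L/F$ be subextensions of $\bar F$, the first of degree $2$ and
the second of odd degree. Suppose that isomorphisms $X_L\to X'_L$ and
$X_K\to X'_K$ induce Galois equivariant maps $u$ and $u'$ from $A$ to $A'$.
Suppose that $\Delta$ acts on the graded Galois module $A$ in such a way that
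$u'=uz$. Then the integral motives $M(X)$ and $M(X')$ are isomorphic.
\end{proposition}

\begin{proof}
Choose $c$ and an odd $m$ such that all elements of $2^cm\Hom(A,A')$ and of
$2^cm\Hom(A',A)$ are rational. Let $\varepsilon$ be as in Lemma \ref{unit} and
put $\theta=u\varepsilon$. This is an isomorphism $A\to A'$, and in
$\Hom(A,A')$ we have
$$
\theta\equiv u\pmod{2^c},\qquad\theta\equiv u'\pmod m .
$$
Since $[L:F]u$ and $2u'$ are rational, so are $[L:F]m\theta$ and
$2^{c+1}\theta$. The two multipliers are coprime, so $\theta$ is rational. The
inverse $\theta^{-1}=\varepsilon^{-1}u^{-1}$ is congruent to $u^{-1}$ modulo
$2^c$ and to $u'^{-1}$ modulo $m$. It is rational for the same reason.

Let $\alpha\colon M(X)\to M(X')$ and $\beta\colon M(X')\to M(X)$ induce $\theta$
and $\theta^{-1}$. Then $\beta\alpha-1$ and $\alpha\beta-1$ vanish over
$\bar F$. An endomorphism of the integral motive of a projective homogeneous
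variety which vanishes over a field extension is nilpotent, by
\cite[Theorem 8.2]{CGM} or \cite[Theorem 2.1]{outer}. Hence $\beta\alpha$ and
$\alpha\beta$ are invertible, and $\alpha$ is an isomorphism.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{simple}}\label{proofs}

We first construct the base field. Fix $r$, $n_1,\dots,n_s$ and the variables
$a$ as in \S\ref{real}. With two more variables $x$ and $y$, put
$$
k_0=\R(a)(x,y),\qquad L_0=k_0(\xi),\quad\text{where }\xi^{15}=x .
$$
Note that $L_0=\R(a)(\xi,y)$ is purely transcendental over $\R(a)$.

For $d\in\{3,5\}$, let $\zeta\in\C$ be a primitive $d$-th root of unity. Let
$D_d$ be the symbol algebra over $k_0[i]=\C(a)(x,y)$, with generators $I$, $J$
and relations $I^d=x$, $J^d=y$, $JI=\zeta IJ$. It is a division algebra of
degree $d$. Since $\bar\zeta=\zeta^{-1}$, the conjugation extends to an
involution of $D_d$ fixing $I$ and $J$. The extension $L_0/k_0$ splits $D_d$,
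and we fix a Morita equivalence $\flat$ over $L_0$ as in (B). We keep the
notation $D_d$ after extension of scalars.

Suppose given a finite list of pairs $(d,\chi)$, where $d\in\{3,5\}$ and $\chi$
is a form for $\C(a)/\R(a)$ of dimension divisible by $d$. By (B), each
$\chi_{L_0}$ corresponds to a form on a free module over $(D_d)_{L_0}$. Let $Z$
be the $k_0$-variety given for these forms by Lemma \ref{descent}, and put
$$
k=k_0(Z),\qquad L=L_0(Z),\qquad F=k(t_1,\dots,t_{15}).
$$
Then $[L:k]=15$, and these fields are real by Lemma \ref{point}. For each pair
in the list we have a form $\chi^{(d)}$ over $D_d$, defined over $k$, with
$$
\big(\chi^{(d)}\big)_L^\flat\simeq\chi_L .
$$
In each proof below, the list consists of the finitely many pairs for which the
symbol $\chi^{(d)}$ appears.

We call a form $g$ over $D_d$, defined over $k$, \emph{nearly definite} if
$g_L^\flat\simeq m\one\perp c\HH$ with $c<d$.

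\begin{lemma}\label{Y}
Let $d_j\in\{3,5\}$ divide $r$ and $n_j$, and let
$Y=\prod_jX_r\big(\phi_j^{(d_j)}\big)$, with $\phi_j$ as in \eqref{phi}. Then
the $k$-variety $Y$ is incompressible, and every nearly definite form is
anisotropic over $k(Y)$.
\end{lemma}

\begin{proof}
We have $Y_L\simeq(Y_0)_L$ with $Y_0$ as in Proposition \ref{incomp}. The field
$L$ is obtained from $\R(a)$ by adjoining two variables and then passing to the
function field of $Z_{L_0}$, which has a rational point. By Proposition
\ref{incomp} and Lemma \ref{point}, the variety $Y_L$ is incompressible and the
field $L(Y)$ is real. In particular, $Y$ is incompressible.

The variety $Z$ has a $k_0[i]$-point. By (A), the variety $Y$ has a
$k[i]$-point, since $d_j$ divides $r$ and $n_j-r$. Applying Lemma \ref{point}
twice, we see that $(D_d)_{k(Y)}$ is a division algebra.

If a nearly definite form $g$ over $D_d$ had an isotropic vector over $k(Y)$,
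this vector would span a totally isotropic submodule of dimension $d$. The Witt
index of $m\one\perp c\HH$ over $L(Y)$ would then be at least $d$. But $L(Y)$
is real, so this Witt index is $c<d$.
\end{proof}

\begin{corollary}\label{bound}
In the setting of Lemma \ref{Y}, let $g_j$ be a nearly definite form over
$D_{d_j}$ and let $l_j\le15$. Over $F$, put
$$
h_j=\phi_j^{(d_j)}\perp t_1g_j\perp\dots\perp t_{l_j}g_j,
\qquad X=\prod_jX_r(h_j).
$$
Then $\cd X\ge\dim X-2r\sum_jl_j\dim g_j$.
\end{corollary}

\begin{proof}
By \eqref{dim}, the right-hand side is $\dim Y$. Put $E=k(Y)$. Since $Y_F$ is a
subvariety of $X$, the variety $X$ has a point over $F(Y)=E(t)$. By
\eqref{upperb}, it has a point over a field $M$ with $F\subset M\subset E(t)$
and $\trdeg_FM\le\cd X$. Let $E_0$ be the residue field of $M$, so that
$k\subset E_0\subset k(Y)$. The forms $g_j$ are anisotropic over $E$ by Lemma
\ref{Y}. Applying Proposition \ref{residue} to each factor, we find that $Y$
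has an $E_0$-point. By Lemma \ref{Y} and \eqref{lower},
\[
\dim Y=\cd Y\le\trdeg_kE_0\le\trdeg_FM\le\cd X .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We take $r=15$, $s=4$ and the following data.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c|c|c}
j&n_j&l_j&d_j&g_j&d'_j&g'_j&c_j\\ \hline
1,\,3&N-75&15&5&(3\one\perp\HH)^{(5)}&3&(3\one)^{(3)}&5\\
2,\,4&N-90&10&3&(5\one\perp2\HH)^{(3)}&5&(5\one)^{(5)}&4
\end{array}
$$
Over $F$, define forms $h_j$ over $D_{d_j}$ and $h'_j$ over $D_{d'_j}$ by
\begin{align*}
h_j&=\phi_j^{(d_j)}\perp t_1g_j\perp\dots\perp t_{l_j}g_j,\\
h'_j&=\phi_j^{(d'_j)}\perp t_1g'_j\perp\dots\perp t_{l_j}g'_j
\perp c_j\HH_{D_{d'_j}} .
\end{align*}
All eight forms have dimension $N$, because
$$
75=15\cdot5=15\cdot3+5\cdot6
\qquad\text{and}\qquad
90=10\cdot9=10\cdot5+4\cdot10 .
$$
We set
$$
X=\prod_{j=1}^4X_{15}(h_j),\qquad X'=\prod_{j=1}^4X_{15}(h'_j).
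$$
These are twisted forms of $\Phi^4$, where $\Phi$ is the variety of flags of
subspaces of dimensions $15$ and $N-15$ in an $N$-dimensional space. Their
dimension is $4(30N-675)=120N-2700$.

The forms $g_j$ are nearly definite, so Corollary \ref{bound} gives
$$
\cd X\ge\dim X-30\,(75+90+75+90)=\dim X-9900 .
$$
This number is positive, and (3) is proved.

Each of the forms $5\HH_{D_3}$ and $4\HH_{D_5}$ has a totally isotropic
submodule of dimension $15$. So $X'$ has a rational point. A projective
homogeneous variety with a rational point contains an open cell isomorphic to
an affine space. This proves (2).

Over the extension $L(t)/F$ of degree $15$, both $h_j^\flat$ and
$(h'_j)^\flat$ are isometric to
\begin{align*}
&\phi_j\perp3\langle t_1,\dots,t_{15}\rangle\perp15\HH&&\text{for }j=1,3,\\
&\phi_j\perp5\langle t_1,\dots,t_{10}\rangle\perp20\HH&&\text{for }j=2,4.
\end{align*}
By (B), we obtain an isomorphism $X_{L(t)}\to X'_{L(t)}$ which maps the $j$-th
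factor to the $j$-th factor.

Let $z$ be the permutation $(12)(34)$. Then $d_j=d'_{z(j)}$, so the forms $h_j$
and $h'_{z(j)}$ live on isomorphic modules over the same algebra. By (A), we
obtain an isomorphism $X_{F[i]}\to X'_{F[i]}$ which maps the $j$-th factor to
the $z(j)$-th factor. This proves the last assertion of the theorem.

It remains to check the hypotheses of Proposition \ref{glue}. We embed $F[i]$
and $L(t)$ in $\bar F$. Let $h$ be any of the eight forms. By (A) and a
splitting of the algebra, $X_{15}(h)_{\bar F}$ is identified with
$\Phi_{\bar F}$, uniquely up to $\PGL_N(\bar F)$. So its Chow group is
canonically identified with $\Lambda=\CH(\Phi_{\bar F})$. The Galois group
permutes the Schubert classes through its action on the Dynkin diagram. Thus it
acts through $\Gal(F[i]/F)$, whose generator acts by the duality of flags. This
action on $\Lambda$ does not depend on $h$, and so $A=A'=\Lambda^{\otimes4}$ as
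graded Galois modules.

On each factor, both of our isomorphisms are induced by $\C$-linear operations,
namely Morita equivalences and isomorphisms of modules. These respect the
summand $V_+$ in (A), and therefore induce the identity of $\Lambda$. Hence the
isomorphism over $L(t)$ induces the identity $u$ of $\Lambda^{\otimes4}$, and
the isomorphism over $F[i]$ induces the permutation $u'=z$ of the tensor
factors. The permutations $(12)$ and $(13)(24)$ generate a dihedral group
$\Delta$ of order $8$ with center $\{1,z\}$. It acts on the graded Galois
module $\Lambda^{\otimes4}$ by permuting the factors. Proposition \ref{glue}
now gives (1).
\end{proof}

\begin{remark}
The first two factors already give varieties which are isomorphic over
extensions of degrees $2$ and $15$, one of them rational and the other
incompressible up to a constant. We doubled them so that the permutation $z$
becomes a commutator. This is what allows the gluing with integer coefficients.
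\end{remark}

\begin{proof}[Proof of Theorem \ref{simple}]
We take $r=3$, $s=1$, $n_1=N-9$ and $d_1=3$ (for part (2), any admissible $N$
will do). Put
$$
e_1=(\one\perp\HH)^{(3)},\qquad e_3=(3\one)^{(3)} .
$$

(1) Let $h=\phi_1^{(3)}\perp t_1e_1\perp t_2e_1\perp t_3e_1$, a form of
dimension $N$, and let $X=X_3(h)$. The form $e_1$ is nearly definite, so
$\cd X\ge\dim X-54$ by Corollary \ref{bound}. The variety $X$ has a point over
$F[i]$ by (A). It has a point over $L(t)$ by (B), since $h^\flat$ contains
$3\HH$. As these extensions have degrees $2$ and $15$, the variety $X$ has a
zero-cycle of degree $1$.

(2) Put $e_2=e_1\perp e_1$ and $e_4=e_1\perp e_3$. Consider the following forms
of dimension $18$ over $D_3$:
$$
h=e_4\perp t_1e_2\perp t_2e_1\perp t_1t_2e_1,\qquad
h'=\HH_{D_3}\perp t_1e_2\perp t_2e_3\perp t_1t_2e_3 .
$$
The $F$-groups $G=\SU(h)$ and $G'=\SU(h')$ are inner forms of each other, and
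$G'$ is isotropic. The forms $e_1$, $e_2$, $e_4$ are nearly definite, hence
anisotropic over $k$ by Lemma \ref{Y}. By \eqref{value}, non-zero values of the
four summands of $h$ have valuations in four distinct classes modulo
$2\Z^{15}$. So $h$ and $G$ are anisotropic.

We use the following criterion, proved in \cite{DQ} for groups which become
inner over an extension of $p$-power degree, and in \cite{DKQ} for the
remaining case. Let two absolutely simple groups, not of type ${}^3\!D_4$ or
${}^6\!D_4$, be inner forms of each other. Suppose that they have the same Tits
index over every field extension whose absolute Galois group is a pro-$p$
group. Then their projective homogeneous varieties of the same type have
isomorphic motives with coefficients in $\F_p$.

So let $E/F$ be such an extension. If $E$ contains a square root of $-1$, which
is always the case for odd $p$, then $G_E\simeq G'_E$ by (A). Otherwise $p=2$.
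The polynomial $T^{15}-x$ then has a root in $E$, and we may assume that
$E\supset L(t)$. Over $L(t)$ we have $h^\flat\simeq\chi\perp5\HH$ and
$(h')^\flat\simeq\chi'\perp5\HH$, where
$$
\chi=4\one\perp2\langle t_1\rangle\perp\langle t_2\rangle
\perp\langle t_1t_2\rangle,\qquad
\chi'=2\langle t_1\rangle\perp3\langle t_2\rangle\perp3\langle t_1t_2\rangle .
$$
These are hermitian analogues of the half-neighbors of \cite{Hof}: they both
have dimension $8$, and the quadratic form $w\mapsto(\chi\perp\chi')(w,w)$ is
the Pfister form $8\one\otimes\langle1,t_1\rangle\otimes\langle1,t_2\rangle$.
The Witt index of this quadratic form is twice that of $\chi\perp\chi'$, so
$(\chi\perp\chi')_E$ is either anisotropic or hyperbolic. In the first case
both $\chi_E$ and $\chi'_E$ are anisotropic. In the second case
$\chi_E\simeq-\chi'_E$. In both cases $h^\flat_E$ and $(h')^\flat_E$ have the
same Witt index. Therefore $G_E$ and $G'_E$ have the same Tits index, and the
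criterion applies.
\end{proof}

\begin{remark}
The fields in Theorems \ref{main} and \ref{simple} can be taken finitely
generated over $\Q$. Indeed, the groups, points and isomorphisms in the
statements are defined over such a subfield of $F$. Passing to a subfield
preserves anisotropy and does not decrease canonical dimension.
\end{remark}

\end{document}
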